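\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\rk}{rk}
\newcommand{\CP}{{\mathbb{CP}}{}^{2}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pa}{\partial}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\ncl}[1]{\langle\!\langle #1\rangle\!\rangle}
\def \x {\times}
\def \eu{{\text{e}}}

\begin{document}

\title[Simplified trisections and circle surgeries]
{Simplified trisections \\ and circle surgeries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a trisection of a closed oriented $4$-manifold need not be diffeomorphic to a simplified trisection in the sense of Baykur and Saeki. There are minimal genus counterexamples in every genus $g \geq 3$, which is the best possible range, and there are others which survive any prescribed number of stabilizations. In the opposite direction, we use the kernel of the capping homomorphism of a fold to prove that surgery on an arbitrary circle raises the simplified trisection genus by at most two. Lastly, we compute the trisection genus of the spin of every Seifert fibered space with orientable base, and deduce that spinning a minimal Heegaard splitting can produce a trisection whose genus is arbitrarily far from minimal.
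\end{abstract}

\maketitle

\setcounter{secnumdepth}{2}

\section{Introduction}

Trisections are decompositions of closed smooth oriented $4$-manifolds into three $4$-dimensional $1$-handlebodies, which meet in pairs along $3$-dimensional handlebodies. Gay and Kirby \cite{GK} obtained them from generic maps onto the $2$-disk, whose singular images may have any number of double points. Baykur and Saeki \cite{BS1, BS2} proved that every $4$-manifold has such a map of a much more restricted kind: the singular image is embedded, and the cusps occur in triples on its innermost circles. The resulting trisections are called \emph{simplified}. They have two attractive features: (1) they can be converted to and from simplified broken Lefschetz fibrations, with control on the genus; and (2) they can be described by monodromies in mapping class groups, one fold circle at a time \cite{Hayano}.

The known ways of simplifying a map raise the genus of its fibers, so it has not been clear whether anything is lost by working only with simplified trisections. One can ask this about trisections or about manifolds:
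\begin{enumerate}
\item[(a)] Is every balanced trisection diffeomorphic to a simplified one?
\item[(b)] Is there a $4$-manifold which has a trisection, but no simplified trisection of the same genus?
\end{enumerate}
Question (b) was posed in \cite{BS2}, and a positive answer to (a) is the natural way to rule out such a manifold. The answer to (a) is positive in genus at most two, by the classification of Meier and Zupan \cite{MZ} and the examples in \cite{BS2}. Hayano \cite{Hayano} showed that it is also positive for all of Meier's trisections of spun $4$-manifolds \cite{Meier}. To our knowledge no counterexample has appeared. Our main result settles (a):

\begin{theorem} \label{mainthm}
For every $g \geq 3$, there are infinitely many closed oriented $4$-manifolds with a balanced trisection of genus $g$ which has minimal genus and is not diffeomorphic to a simplified trisection. Moreover, for every $s \geq 1$, there is a balanced trisection of minimal genus such that, for all $j \leq s$, its $j$-fold stabilization is not diffeomorphic to a simplified trisection.
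\end{theorem}

\noindent The genus three examples are trisections of spun lens spaces. The invariants we use are the three Nielsen classes which Islambouli \cite{Islambouli} attached to a trisection in order to tell different trisections apart. We compare the three classes of a single trisection with one another. They always agree for a simplified trisection (Proposition~\ref{obstruction}), whereas in general they are subject to no constraint at all (Proposition~\ref{realization}).

Our treatment of folds comes from the work of Baykur and Hayano on broken Lefschetz fibrations \cite{BH}. A fold with vanishing cycle $c$ on a fiber $\Sigma$ is governed by the \emph{capping homomorphism}
\[ \Phi_c \colon \Map(\Sigma)(c) \to \Map(\Sigma_c) \, , \]
where $\Sigma_c$ is the result of compressing $\Sigma$ along $c$. Curves meeting $c$ once correspond to arcs between two marked points of $\Sigma_c$, and the kernel of $\Phi_c$ contains both $t_c$ and the maps which push one of these points around $\Sigma_c$. In \cite{BH}, this correspondence and this kernel are used to produce infinitely many fibrations on one $4$-manifold. We use them to change the $4$-manifold instead. At the cost of one new fold circle, point pushing places an arbitrary circle on a fiber, and $t_c$ switches its framing. In Section~\ref{capping} this leads to:

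\begin{theorem} \label{surgerythm}
If $X$ has a simplified $(g,k)$-trisection, then every manifold obtained by surgery on a framed circle in $X$ has a simplified $(g+2,k)$-trisection. In particular, a manifold obtained by surgery on $m$ circles in $\#^k (S^1 \x S^3)$ has a simplified $(k+2m,k)$-trisection. If its fundamental group has rank $k$, then its trisection genus and its simplified trisection genus are both equal to $k+2m$.
\end{theorem}

\noindent Circle surgery on ordinary trisections was studied by Aranda and Moeller \cite{AM}, and Chu and Tillmann \cite{CT} showed that every finitely presented group is the fundamental group of a $4$-manifold whose trisection genus attains the lower bound \eqref{lowerbound} below. The point of Theorem~\ref{surgerythm} is that the trisections are simplified, however complicated the circles are. It shows that the boundary of a $5$-dimensional thickening of a presentation with the least possible number of generators is never an example for (b). The manifolds in Theorem~\ref{mainthm} also have simplified trisections of minimal genus, so (a) and (b) are different questions. We do not settle (b) in general.

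Lastly, we turn to the \emph{spin} $\mc{S}(M)= \Pa(M^\circ \x D^2)$ of a closed oriented $3$-manifold $M$, where $M^\circ$ is $M$ minus an open ball. Meier \cite{Meier} built a trisection of $\mc{S}(M)$ of genus $3h$ from each genus $h$ Heegaard splitting of $M$. It has minimal genus whenever $h$ is the rank of $\pi_1(M)$. This leaves open whether the trisection genus of $\mc{S}(M)$ is always three times the Heegaard genus of $M$. In Section~\ref{spun} we show that it is not:

\begin{theorem} \label{spunthm}
Let $M$ be a connected sum of closed oriented Seifert fibered spaces with orientable bases. Then the trisection genus and the simplified trisection genus of $\mc{S}(M)$ are both equal to $3 \rk \pi_1(M)$. In particular, for every $n \geq 1$ there is a $3$-manifold of Heegaard genus $3n$ whose spin has trisection genus $6n$.
\end{theorem}

\vspace{0.2cm}
\section{Preliminaries}

All manifolds and maps are smooth. Throughout, $X$ is a closed, connected, oriented $4$-manifold, $\eu(X)$ is its Euler characteristic, and $\rk G$ is the least number of generators of a group $G$.

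\vspace{0.2cm}
\subsection{Trisections} \label{trisections} \

A \emph{$(g;k_1,k_2,k_3)$-trisection} is a decomposition $X=X_1 \cup X_2 \cup X_3$ into \emph{sectors} $X_i \cong \natural^{k_i} (S^1 \x B^3)$, whose pairwise intersections are genus $g$ handlebodies with a common boundary $X_1 \cap X_2 \cap X_3$. It is \emph{balanced}, or a \emph{$(g,k)$-trisection}, if all $k_i$ are equal to $k$. Two trisections are \emph{diffeomorphic} if a diffeomorphism takes the sectors of one to those of the other, in some order. The \emph{trisection genus} of $X$ is the least genus of its trisections.

The maps $\pi_1(X_1\cap X_2 \cap X_3) \to \pi_1(X_i) \to \pi_1(X)$ are surjective, and $\eu(X)=2+g-k_1-k_2-k_3$. Hence, as observed in \cite{CT},
\begin{equation} \label{lowerbound}
g \geq \eu(X)-2+3 \rk \pi_1(X) \, .
\end{equation}
So a $(g,k)$-trisection with $k=\rk \pi_1(X)$ has minimal genus.

A connected sum with a suitable genus one trisection of $S^4$ raises $g$ and one $k_i$ by one; we call this \emph{stabilizing the $i$-th sector}. A \emph{stabilization}, without further qualification, consists of doing so once for each sector.

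We will use the following dictionary between trisections and handle decompositions; see \cite[Lemmas 13 and 14]{GK}, and \cite[Section 4]{MSZ} for the unbalanced case.

\begin{lemma}[\cite{GK, MSZ}] \label{dictionary}
Suppose that $X$ is built from $X_1=\natural^{k_1} (S^1 \x B^3)$ by attaching $2$-handles along a framed link $L \subset \Pa X_1$, then $k_3$ $3$-handles, and one $4$-handle. Let $\Pa X_1=H \cup H'$ be a genus $g$ Heegaard splitting such that $H'=\nu L \, \natural \, V$ is the boundary connected sum of a handlebody $V$ of genus $k_2$ and of solid tori whose cores are the components of $L$. Then $X$ has a $(g;k_1,k_2,k_3)$-trisection in which the first sector is $X_1$, the second is the union of $H' \x [0,1]$ and the $2$-handles, and the third is the union of the $3$- and $4$-handles and a collar. The inclusion of $V$ induces an isomorphism $\pi_1(V) \cong \pi_1(X_2)$. Every trisection, with any ordering of its sectors, arises in this way.
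\end{lemma}

\vspace{0.2cm}
\subsection{Simplified trisections} \label{simplified} \

A generic map $f \colon X \to D^2$ with connected fibers is a \emph{simplified $(g,k)$-trisection map} \cite{BS1, BS2} if it has the following properties.
\begin{itemize}
\item The singular set consists of one circle of definite folds, whose image is $\Pa D^2$, and of $g$ circles of indefinite folds and cusps.
\item The images of these $g$ circles are embedded, disjoint and nested, and the genus of the fiber goes up by one whenever we cross one of them inward.
\item The outer $k$ circles have no cusps, and the other $g-k$ have three cusps each.
\end{itemize}
After composing $f$ with a diffeomorphism of $D^2$, we can cut the disk along three radii, transverse to the singular image, into pieces $D_1, D_2, D_3$ which contain one cusp of each cusped circle. We can also take the outer $k$ circles to be round and concentric. The preimages $X_i=f^{-1}(D_i)$ then form a $(g,k)$-trisection, which is called \emph{simplified}. The least genus of such a trisection is the \emph{simplified trisection genus} of $X$.

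For example, if $H_k$ is a genus $k$ handlebody, then
\[ \#^k (S^1 \x S^3)=\Pa(H_k \x D^2)=(H_k \x S^1) \cup (\Pa H_k \x D^2) \]
has a simplified $(k,k)$-trisection. Each of its sectors includes by an isomorphism on $\pi_1$.

We need three local modifications of maps to surfaces, none of which changes the source manifold; see \cite{Lekili, BS1}.
\begin{itemize}
\item \emph{Birth.} In a disk of regular values one can create an embedded circle with two cusps. The genus of the fiber inside is higher by one, and the vanishing cycles of the two fold arcs meet transversely in one point.
\item \emph{Sink.} Suppose that a path of regular values joins a Lefschetz critical value to the higher genus side of a fold arc, and that the two vanishing cycles along it meet transversely in one point. Then the Lefschetz singularity can be replaced by a cusp on that arc.
\item \emph{Wrinkle.} A Lefschetz singularity can be replaced by a small embedded circle with three cusps, inside which the genus of the fiber is higher by one.
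\end{itemize}
The wrinkle is a perturbation of the local model $(u,v) \mapsto u^2+v^2$ which makes no use of the orientation of $X$. It therefore applies equally to a negative Lefschetz singularity, that is, one whose chart reverses the orientation.

\vspace{0.2cm}
\subsection{Circle surgeries} \label{surgeries} \

Surgery on a framed circle in $X$ replaces its neighborhood $S^1 \x B^3$ by $D^2 \x S^2$. It raises $\eu(X)$ by two and kills the class of the circle in $\pi_1(X)$. The following facts are standard; see \cite[Chapter 5]{GS}, and \cite{Gluck} for (S2).
\begin{enumerate}
\item[(S1)] Homotopic circles in a $4$-manifold are isotopic, and each has two framings. A spin structure singles out one of them, in a way which is invariant under isotopy.
\item[(S2)] Any way of gluing in $D^2 \x S^2$ gives the surgery with one of the two framings.
\item[(S3)] Let $\ell$ be a knot in a level of a handle decomposition of $X$. Adding two $2$-handles, one along $\ell$ and one along a $0$-framed meridian of $\ell$, performs surgery on $\ell$. Both framings occur as the framing of the first handle varies.
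\item[(S4)] An element of a free group is \emph{primitive} if it belongs to a basis. Surgery on a circle in $\#^k (S^1 \x S^3)$ which represents a primitive element gives $\#^{k-1} (S^1 \x S^3)$, with either framing.
\end{enumerate}

\vspace{0.2cm}
\subsection{Nielsen classes} \label{nielsen} \

Two generating $k$-tuples of a group $G$ are \emph{Nielsen equivalent} if the corresponding epimorphisms $F_k \to G$ differ by an automorphism of the free group $F_k$. For $k=1$, this says that the two generators are equal or inverse to each other.

Let $Y \subset X$ be a connected subspace such that $\pi_1(Y)$ is free of finite rank and $\pi_1(Y) \to \pi_1(X)$ is surjective. The image of a basis determines a Nielsen class $\mc{N}(Y)$. Every inner automorphism of $\pi_1(X)$ lifts to $\pi_1(Y)$, so this class does not depend on base paths, and it is invariant under isotopies of $Y$.

Following \cite{Islambouli}, we attach to a trisection the three classes $\mc{N}(X_i)$. Stabilizing the $i$-th sector appends the identity element to $\mc{N}(X_i)$ and leaves the other two classes alone. The condition $\mc{N}(X_1)=\mc{N}(X_2)=\mc{N}(X_3)$ is preserved by automorphisms of $\pi_1(X)$ and by permutations of the sectors, so it depends only on the diffeomorphism type of the trisection.

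\vspace{0.2in}
\section{Capping homomorphisms and simplified trisections} \label{capping}

In this section we describe how loops and framings behave across a fold. We then apply this twice: first to find a constraint on simplified trisections, and then to construct new ones.

\vspace{0.2cm}
\subsection{Curves dual to a vanishing cycle} \

Consider a short arc in the base which crosses an indefinite fold. Let $\Sigma$ be the fiber over its higher genus end, let $c \subset \Sigma$ be the vanishing cycle, assumed to be nonseparating, and let $C$ be the preimage of the arc. The fiber over the other end is the surface $\Sigma_c$ obtained by compressing $\Sigma$ along $c$. It has two marked points $p_1, p_2$ at the centers of the new disks. The $3$-manifold $C$ is obtained from $\Sigma_c \x [0,1]$ by attaching a $1$-handle at $p_1$ and $p_2$, with belt circle $c$. Thus $C$ is homotopy equivalent to $\Sigma_c \cup e$, where $e$ is an arc from $p_2$ to $p_1$.

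Let $\Map(\Sigma)(c)$ be the stabilizer of $c$ in the mapping class group, and let $\Phi_c$ be the homomorphism which sends a mapping class to the one it induces on $\Sigma_c$. By \cite{BH}, the kernel of $\Phi_c$ is generated by lifts of point pushing maps, the Dehn twist $t_c$, and a lift of a half twist exchanging $p_1$ and $p_2$. We only use that the first two kinds of elements lie in the kernel.

A simple closed curve $d \subset \Sigma$ is \emph{dual} to $c$ if it meets $c$ transversely in one point. Such a curve determines an arc $\hat{d} \subset \Sigma_c$ from $p_1$ to $p_2$, and we identify $d$ with the loop $\hat{d} \cdot e$ in $\pi_1(C,p_1)$.

\begin{lemma} \label{dualcurves}
Let $a \subset \Sigma$ be dual to $c$.
\begin{enumerate}
\item $\pi_1(C)=\pi_1(\Sigma_c) \ast \langle a \rangle$.
\item For every $w \in \pi_1(\Sigma_c,p_1)$ there is $\varphi \in \Ker(\Phi_c)$ such that $\varphi(a)$, which is again dual to $c$, represents $w a$ in $\pi_1(C)$.
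\end{enumerate}
\end{lemma}

\begin{proof}
The first statement is van Kampen's theorem for $\Sigma_c \cup e$. For the second, represent $w$ by a loop which avoids $p_2$. Take an isotopy of $\Sigma_c$ which starts at the identity, fixes $p_2$, and drags $p_1$ backward along this loop. We may assume that its final map $P$ is the identity near $p_1$ and $p_2$. Then $P$ lifts to a diffeomorphism $\varphi$ of $\Sigma$ which fixes $c$, and $\varphi \in \Ker(\Phi_c)$. The track of $\hat{a}$ under the isotopy shows that $P(\hat{a})$ is homotopic to $w \cdot \hat{a}$ in $\Sigma_c$, relative to its endpoints. Hence $\varphi(a)=P(\hat{a}) \cdot e=wa$.
\end{proof}

A simple closed curve on a regular fiber has a \emph{fiber framing} in $X$, given by its normal vector in the fiber and by the two directions of the base.

\begin{lemma} \label{framing}
Let $d \subset \Sigma$ be dual to $c$. There is an isotopy of $X$ which takes $d$ to $t_c(d)$, and which does not take the fiber framing of $d$ to that of $t_c(d)$.
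\end{lemma}

\begin{proof}
The preimage of a thin rectangle around our arc is a product $U=C \x [-1,1]$. Since $c$ bounds a disk in $C$, the curves $d$ and $t_c(d)$ are homotopic in $U$, and so they are isotopic in $U$ by (S1).

Choose a spin structure on the oriented $3$-manifold $C$. It induces one on $U$ and one on $\Sigma$. The latter corresponds to a function $q \colon H_1(\Sigma;\Z/2) \to \Z/2$ with $q(x+y)=q(x)+q(y)+x \cdot y$, which vanishes on a simple closed curve exactly when the spin structure induced on that curve bounds \cite{Johnson}. So the value of $q$ on a simple closed curve records whether or not its fiber framing is the one singled out by the spin structure of $U$. We have $q(c)=0$, because $c$ bounds a properly embedded disk in $C$. Therefore
\[ q(t_c(d))=q(d)+q(c)+c \cdot d=q(d)+1 \, . \]
An isotopy in $U$ preserves the framing singled out by the spin structure, and the lemma follows.
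\end{proof}

\vspace{0.2cm}
\subsection{Nielsen classes of a simplified trisection} \

\begin{proposition} \label{obstruction}
The three Nielsen classes of a simplified trisection are equal.
\end{proposition}

\begin{proof}
Let $f \colon X \to D^2$ be a simplified $(g,k)$-trisection map, with $D_i$ and $X_i$ as in Section~\ref{simplified}. Let $A$ be a closed round collar of $\Pa D^2$ which contains the outer $k$ circles in its interior and misses the cusped circles. The singular image in $A$ is transverse to the radii, so the angular coordinate of $f$ is a submersion on $f^{-1}(A)$ and on its boundary. This makes $f^{-1}(A)$ a fiber bundle over $S^1$. Its fibers $V_\theta$ are genus $k$ handlebodies, and they are all isotopic in $X$.

Fix $i$, and choose $\theta$ with $V_\theta \subset X_i$. For $k \leq j \leq g$, let $\Sigma_j$ be a regular fiber of genus $j$ over a point of $D_i$. The regular values in $D_i$ with fibers of genus $j$ form a connected set, so $\Sigma_j$ is unique up to isotopy in $X_i$. We claim that $\pi_1(\Sigma_j) \to \pi_1(X_i)$ is surjective for all these $j$.

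This is true for $j=g$. Suppose that it is true for some $j>k$. The circle which separates the fibers of genus $j$ from those of genus $j-1$ has a cusp in $D_i$. Let $c$ and $a$ be the vanishing cycles on $\Sigma_j$ of the two branches at this cusp. They are dual, and both bound disks in $X_i$. Let $C \subset X_i$ be the preimage of a short arc crossing the branch of $c$. It contains $\Sigma_j$, so $\pi_1(C) \to \pi_1(X_i)$ is surjective. By Lemma~\ref{dualcurves}(1), $\pi_1(C)$ is generated by $\pi_1(\Sigma_{j-1})$ and $a$. Since $a$ is trivial in $\pi_1(X_i)$, the claim holds for $j-1$.

Taking $\Sigma_k=\Pa V_\theta$, we find that $\pi_1(V_\theta) \to \pi_1(X_i)$ is surjective. Both groups are free of rank $k$, so this map is an isomorphism, and $\mc{N}(X_i)=\mc{N}(V_\theta)$. The latter class does not depend on $\theta$.
\end{proof}

\vspace{0.2cm}
\subsection{Circle surgery on a simplified trisection} \

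The next lemma is a familiar observation from the theory of achiral Lefschetz fibrations; compare \cite{EF}.

\begin{lemma} \label{achiral}
There is a constant $\epsilon \in \Z/2$ with the following property. Let $d$ be a simple closed curve on a regular fiber of a map $f$ from $X$ to a surface. Let $X^*$ be the result of surgery on $d$, with the framing which differs from the fiber framing by $\epsilon$. Then $X^*$ has a map which agrees with $f$ outside a neighborhood of $d$, and whose only new singularities are a positive and a negative Lefschetz singularity, both with vanishing cycle $d$.
\end{lemma}

\begin{proof}
Let $R$ be an annulus with core $d$. Let $E \to D^2$ be the achiral Lefschetz fibration with fiber $R$ which has one positive and one negative singularity, both with vanishing cycle $d$. Its monodromy along $\Pa D^2$ is $t_d t_d^{-1}=1$ in the mapping class group of $R$ relative to $\Pa R$. So we can fix, once and for all, an identification of $\Pa E$ with $\Pa(R \x D^2)$ which commutes with the maps to $D^2$.

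The manifold $E$ is obtained from $R \x D^2=S^1 \x B^3$ by attaching $2$-handles along two parallel copies of $d$, with framings $-1$ and $+1$. Sliding one over the other turns it into a $0$-framed meridian of the other, which then cancels the $1$-handle. Thus $E \cong D^2 \x S^2$.

A curve $d$ on a regular fiber has a neighborhood $R \x D^2$ on which $f$ is the projection. Replace it by $E$. By (S2) this is a surgery on $d$. Its framing is determined by the fixed identification above, so it differs from the fiber framing by a constant.
\end{proof}

We can now prove the surgery theorem.

\begin{proof}[Proof of Theorem~\ref{surgerythm}]
Let $f \colon X \to D^2$ be a simplified $(g,k)$-trisection map, and let $\gamma \subset X$ be a framed circle. Perform a birth in the innermost region of the disk. Let $\Sigma$ be the fiber of genus $g+1$ inside the new circle, and let $a,c \subset \Sigma$ be the dual vanishing cycles of its two fold arcs.

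The surface $\Sigma_c$ is the old central fiber, so $\pi_1(\Sigma_c) \to \pi_1(X)$ is surjective. The curve $a$ is null-homotopic in $X$. Hence Lemma~\ref{dualcurves}(2) provides a curve $d \subset \Sigma$ which is dual to $c$ and homotopic to $\gamma$ in $X$. By (S1), $d$ is isotopic to $\gamma$. The curve $t_c(d)$ is also dual to $c$. By Lemma~\ref{framing}, after replacing $d$ by $t_c(d)$ if necessary, the framed circle $\gamma$ is isotopic to $d$ with the framing of Lemma~\ref{achiral}.

That lemma now gives a map on the surgered manifold $X^*$, with one positive and one negative Lefschetz critical value inside the new circle. The vanishing cycle $d$ of the positive one is dual to $c$, so we can sink it into the fold arc of $c$. The new circle then has three cusps. Finally, wrinkle the negative Lefschetz singularity. This creates one more circle with three cusps, inside the previous one, and the fiber inside it has genus $g+2$.

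The original $g$ circles have not changed, and all fibers are still connected. We have therefore obtained a simplified $(g+2,k)$-trisection map on $X^*$.

The second statement follows by induction, starting from the simplified $(k,k)$-trisection of $\#^k (S^1 \x S^3)$. The last one follows from \eqref{lowerbound}.
\end{proof}

\vspace{0.2in}
\section{Trisections of minimal genus}

Here we give two applications of circle surgery to minimal trisections. We first show how to perform a surgery within a single sector, and use this to prove Theorem~\ref{mainthm}. We then turn to spun $3$-manifolds.

\vspace{0.2cm}
\subsection{Surgery within a sector} \

We state the next two lemmas for the second sector. They hold for the other two by relabeling.

\begin{lemma} \label{sector}
Let $X=X_1 \cup X_2 \cup X_3$ be a $(g;k_1,k_2,k_3)$-trisection, and let $\omega \in \pi_1(X_2)$ be primitive. Let $X^*$ be obtained by surgery, with either framing, on a circle representing $\omega$. Then $X^*$ has a $(g+1;k_1,k_2-1,k_3)$-trisection with
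\[ \pi_1(X_1^*)=\pi_1(X_1), \qquad \pi_1(X_2^*)=\pi_1(X_2)/\ncl{\omega}, \qquad \pi_1(X_3^*)=\pi_1(X_3) \, . \]
The maps from these groups to $\pi_1(X^*)=\pi_1(X)/\ncl{\omega}$ are induced by the original ones.
\end{lemma}

\begin{proof}
Describe the trisection as in Lemma~\ref{dictionary}, with $H'=\nu L \, \natural \, V$, and regard $\omega$ as an element of $\pi_1(V)$. Every automorphism of $\pi_1(V)$ is induced by a diffeomorphism of $V$ \cite{McMillan}. So we can write $V=\nu \ell \, \natural \, V'$, where $V'$ is a handlebody of genus $k_2-1$ and the knot $\ell$ represents $\omega$ up to conjugacy.

Let $m \subset \Pa H'$ be the boundary of a meridian disk of the solid torus $\nu \ell$. It is a meridian of $\ell$ in the complement of $L$. By (S1) and (S3), a handle decomposition of $X^*$ is obtained by adding $2$-handles along $\ell$ and $m$ to that of $X$.

Write $m$ as the union of a short arc $m_0$ and its complementary arc. Push the interior of the latter slightly into $H$, and call the result $\mu$. Since $\mu$ is parallel to the boundary of $H$, transferring a neighborhood of $\mu$ from $H$ to $H'$ stabilizes the Heegaard splitting of $\Pa X_1$. The new $1$-handle has both of its feet in a disk around $m_0$, and $\mu \cup m_0$ is isotopic to $m$ in the complement of $L \cup \ell$. So the stabilized handlebody, which has genus $g+1$, is
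\[ \nu L \, \natural \, \nu \ell \, \natural \, \nu m \, \natural \, V' \, . \]
Lemma~\ref{dictionary}, applied to the link $L \cup \ell \cup m$, gives a $(g+1;k_1,k_2-1,k_3)$-trisection of $X^*$ with $\pi_1(X_2^*)=\pi_1(V')=\pi_1(V)/\ncl{\omega}$. The surgery takes place away from the $0$-, $1$-, $3$- and $4$-handles and away from $V'$, which gives the remaining statements.
\end{proof}

Combining this with stabilizations, we can change the generators of one sector without disturbing the other two.

\begin{lemma} \label{exchange}
Let $X$ have a $(g,k)$-trisection, and let $x=(x_1,\ldots,x_k)$ represent $\mc{N}(X_2)$.
\begin{enumerate}
\item Let $u=(u_1,\ldots,u_k)$ and $v=(v_1,\ldots,v_k)$ be tuples of words in $k$ letters. Let $X^*$ be obtained by surgery on $k$ circles representing the elements $x_j \, v_j(u(x))^{-1}$. Then $X^*$ has a $(g+2k,k)$-trisection in which $\mc{N}(X_2^*)$ is represented by $u(x)$, while the other two classes are the images of the original ones.
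\item Let $X^*$ be obtained by surgery on any one circle. Then $X^*$ has a $(g+2,k)$-trisection whose three classes are the images of the original ones.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the letters $x_j$ also for the corresponding basis of $\pi_1(X_2)$.

For (1), stabilize the second sector $k$ times. Its fundamental group now has a basis $x_1,\ldots,x_k,z_1,\ldots,z_k$, where each $z_j$ is trivial in $\pi_1(X)$. Put
\[ y_j=z_j \, u_j(x) \qquad \text{and} \qquad \omega_j=x_j \, v_j(y)^{-1} \, . \]
Then $(x,y)$ is a basis, and hence so is $(\omega,y)$. In $\pi_1(X)$ we have $y_j=u_j(x)$ and $\omega_j=x_j \, v_j(u(x))^{-1}$. Apply Lemma~\ref{sector} to $\omega_1,\ldots,\omega_k$ in turn; each is primitive in the quotient by the previous ones. This raises the genus by another $k$, and leaves a second sector with basis $y$.

For (2), let the circle represent the word $r(x)$. Stabilize the second sector once, with new generator $z$, and apply Lemma~\ref{sector} to the primitive element $z \, r(x)$. The quotient by this element has basis $x$.
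\end{proof}

\vspace{0.2cm}
\subsection{Trisections which are not simplified} \

In contrast with Proposition~\ref{obstruction}, the Nielsen classes of a general trisection can be prescribed independently.

\begin{proposition} \label{realization}
Let $G$ be a finitely presented group, and let $\alpha,\beta,\gamma$ be generating $k$-tuples of $G$. There is a closed oriented $4$-manifold $X$ with $\pi_1(X)=G$ and a $(g,k)$-trisection of $X$ whose Nielsen classes are represented by $\alpha$, $\beta$ and $\gamma$. It is obtained by surgery on $(g-k)/2$ circles in $\#^k (S^1 \x S^3)$.
\end{proposition}

\begin{proof}
Start with the $(k,k)$-trisection of $\#^k (S^1 \x S^3)$. All three of its classes are represented by a basis $x$ of $F_k$. Map $F_k$ onto $G$ by $x \mapsto \alpha$.

Choose tuples of words $u,v$ with $u(\alpha)=\beta$ and $v(\beta)=\alpha$ in $G$, and apply Lemma~\ref{exchange}(1) to the second sector. The $k$ surgery circles are trivial in $G$, so the fundamental group of the result still maps onto $G$. The classes of the three sectors now map to those of $\alpha,\beta,\alpha$. Repeating this for the third sector, with $\gamma$ in place of $\beta$, we get a manifold $X'$ with an epimorphism $\pi_1(X') \to G$ which takes the three classes to those of $\alpha,\beta,\gamma$.

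Since $G$ is finitely presented, the kernel of this epimorphism is normally generated by finitely many elements. Kill them using Lemma~\ref{exchange}(2). Throughout the construction, each surgery circle has added two to the genus.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
Let $p=2b-1 \geq 5$ be odd. Apply Lemma~\ref{exchange}(1) to the $(1,1)$-trisection of $S^1 \x S^3$, with $u(x)=x^2$ and $v(y)=y^b$. The surgery circle represents $x^{1-2b}=x^{-p}$. We obtain a $(3,1)$-trisection of a manifold $X_p$ with $\pi_1(X_p)=\langle x \mid x^p \rangle$, whose classes are represented by
\[ x, \qquad x^2, \qquad x \, . \]
Since $2 \not\equiv \pm 1 \pmod p$, the first two classes are different. By Proposition~\ref{obstruction}, this trisection is not diffeomorphic to a simplified one.

Taking connected sums with $g-3$ copies of the $(1,0)$-trisection of $\CP$ gives a $(g,1)$-trisection with the same Nielsen classes, for any $g \geq 3$. It has minimal genus by \eqref{lowerbound}. Different values of $p$ give manifolds with different fundamental groups. This proves the first statement.

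For the second we use a theorem of Kapovich and Weidmann \cite{KW}. For every $k \geq 2$, it provides a word-hyperbolic group $G$ of rank $k$ with generating $k$-tuples $\alpha$ and $\beta$ which are not Nielsen equivalent even after $k-1$ copies of the identity element are appended to each. Such a group is finitely presented. Take $k=s+1$, and apply Proposition~\ref{realization} to $\alpha,\beta,\alpha$. The resulting trisection has minimal genus by \eqref{lowerbound}. After $j \leq s$ stabilizations, its first two classes are represented by $\alpha$ and $\beta$ with $j$ copies of the identity appended. These are inequivalent, since an equivalence would persist after appending $s-j$ more copies. Proposition~\ref{obstruction} completes the proof.
\end{proof}

\begin{remark}
For a suitable framing, $X_p$ is the spin of the lens space $L(p,1)$; see the beginning of Section~\ref{spun}. By Theorem~\ref{surgerythm}, the manifolds $X_p$ and those of Proposition~\ref{realization} have simplified trisections of the same genus as the trisections we constructed. So does each $X_p \, \# \, n \CP$, as one sees by blowing up a point of the central fiber, with the appropriate orientation, and wrinkling the resulting Lefschetz singularity. Thus Theorem~\ref{mainthm} gives no example for question (b). Note also that Proposition~\ref{obstruction} says nothing when $X$ is simply connected.
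\end{remark}

\vspace{0.2cm}
\subsection{Spun $3$-manifolds} \label{spun} \

Let $N$ be a compact oriented $3$-manifold with one $0$-handle, $k$ $1$-handles, $m$ $2$-handles and no $3$-handles. Then $N \x D^2$ has a handle decomposition with the same attaching words. Hence $\Pa(N \x D^2)$ is obtained from $\#^k (S^1 \x S^3)$ by surgery on $m$ circles representing these words. In particular, if $M$ has a Heegaard splitting of genus $h$, then $\mc{S}(M)$ is obtained by surgery on $h$ circles in $\#^h (S^1 \x S^3)$.

For $n \geq 1$ and $l \geq 1$, let $\mc{E}(n,l)$ be the set of closed oriented Seifert fibered spaces over $S^2$ with $2n+1$ exceptional fibers of order two and one more of order $2l+1$. We use the following result.

\begin{theorem}[Boileau--Zieschang \cite{BZ}] \label{BZthm}
Let $M$ be a closed oriented Seifert fibered space with orientable base. If $M$ belongs to no $\mc{E}(n,l)$, then its Heegaard genus equals $\rk \pi_1(M)$. If $M \in \mc{E}(n,l)$, then $\rk \pi_1(M)=2n$. If $M \in \mc{E}(1,l)$ and its Euler number is not $\pm 1/(4l+2)$, then $M$ has Heegaard genus three.
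\end{theorem}

The next proposition carries out the reduction of the number of generators within the spin. The computation behind it is of the same kind as in \cite{BZ}, and in Montesinos's study of these presentations \cite{Montesinos}.

\begin{proposition} \label{reduction}
If $M \in \mc{E}(n,l)$, then $\mc{S}(M)$ is obtained by surgery on $2n$ circles in $\#^{2n} (S^1 \x S^3)$.
\end{proposition}

\begin{proof}
Let $T$ be a regular $4n$-gon with its opposite sides identified and an open central disk removed. It is a regular neighborhood of a wedge of circles $x_1,\ldots,x_{2n}$. Its boundary represents
\[ \kappa(x)=x_1 \cdots x_{2n} \, x_1^{-1} \cdots x_{2n}^{-1} \, . \]
Rotation by $\pi$ induces an involution $\iota$ of $T$ which sends each $x_i$ to $x_i^{-1}$ and has $2n+1$ fixed points. Its mapping torus $M_0$ is the Seifert fibered space over the disk with $2n+1$ exceptional fibers of order two. So $M$ is a Dehn filling of $M_0$.

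The manifold $M_0$ has a handle decomposition with $2n+1$ $1$-handles and $2n$ $2$-handles, corresponding to the presentation
\[ \pi_1(M_0)=\langle x_1,\ldots,x_{2n},t \mid t x_i t^{-1}=x_i^{-1}, \ 1 \leq i \leq 2n \rangle \, . \]
The regular fiber represents the central element $t^2$. The involution $\iota$ rotates $\Pa T$ halfway. Going halfway around $\Pa T$ and then once around the mapping torus therefore gives a loop $\sigma=x_1 \cdots x_{2n} \, t$ in $\Pa M_0$, which satisfies $\sigma^2=\kappa(x) \, t^2$. The group $\pi_1(\Pa M_0)$ is generated by $\kappa(x)$ and $\sigma$, so $\sigma$ and $t^2$ form a basis of it.

The last exceptional fiber of $M$ has order $2l+1$, so the filling slope is $r=\sigma^{2l+1} t^{2j}$ for some $j \in \Z$. In $\pi_1(M_0)$ we compute
\[ r=\big(\kappa(x) \, t^2\big)^l \, \sigma \, t^{2j}=\kappa(x)^l \, x_1 \cdots x_{2n} \, t^{2(l+j)+1} \, . \]
Put $y_1=x_1 t^{2(l+j)}$, and $y_i=x_i$ for $i \geq 2$. Since $t^2$ is central and $x_1$ has exponent sum zero in $\kappa(x)$, we get
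\[ r=\kappa(y)^l \, y_1 \cdots y_{2n} \, t \quad \text{in } \pi_1(M_0) \, . \]
Now $y_1,\ldots,y_{2n},t$ is a basis of the free group on $x_1,\ldots,x_{2n},t$, and the word on the right contains $t$ exactly once. So it is a primitive element $\omega$ of this free group.

The manifold $Y=\Pa(M_0 \x D^2)$ is obtained by surgery on a link $\Lambda$ of $2n$ circles in $\#^{2n+1} (S^1 \x S^3)$, and $\pi_1(Y)=\pi_1(M_0)$. Since $M^\circ$ is $M_0$ with a $2$-handle attached along $r$, the spin $\mc{S}(M)$ is obtained by surgery on a circle in $Y$ representing $r$. Choose a circle $\ell$ in $\#^{2n+1} (S^1 \x S^3)$ which misses $\Lambda$ and represents $\omega$. In $Y$ it also represents $r$. By (S1), $\mc{S}(M)$ is therefore obtained by surgery on $\Lambda \cup \ell$, for some framing of $\ell$. Performing the surgery on $\ell$ first, we get $\#^{2n} (S^1 \x S^3)$ by (S4), and only the $2n$ circles of $\Lambda$ remain.
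\end{proof}

\begin{proof}[Proof of Theorem~\ref{spunthm}]
Let $k=\rk \pi_1(M)$. We claim that $\mc{S}(M)$ is obtained by surgery on $k$ circles in $\#^k (S^1 \x S^3)$. For a single Seifert fibered space, this follows from Theorem~\ref{BZthm}, using Proposition~\ref{reduction} if $M$ lies in some $\mc{E}(n,l)$ and a minimal Heegaard splitting otherwise. The general case follows, because $\mc{S}(M \, \# \, M')=\mc{S}(M) \, \# \, \mc{S}(M')$ and the rank is additive under free products by Grushko's theorem.

Since $\pi_1(\mc{S}(M))=\pi_1(M)$, Theorem~\ref{surgerythm} shows that both genera of $\mc{S}(M)$ are equal to $3k$.

Finally, take $M_1 \in \mc{E}(1,1)$ with Euler number different from $\pm 1/6$. By Theorem~\ref{BZthm}, it has rank two and Heegaard genus three. Heegaard genus is additive under connected sums \cite{Haken}, so $M=\#^n M_1$ has Heegaard genus $3n$ and rank $2n$. Its spin has trisection genus $6n$, whereas every trisection obtained by spinning a Heegaard splitting of $M$ has genus at least $9n$.
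\end{proof}

\vspace{0.2in}
\begin{thebibliography}{99}

\bibitem{AM} R. Aranda and J. Moeller, \emph{Diagrams of $\star$-trisections}, arXiv:1911.06467.

\bibitem{BH} R. \.{I}. Baykur and K. Hayano, \emph{Broken Lefschetz fibrations and mapping class groups}, Geom. Topol. Monogr. \textbf{19} (2015), 269--290.

\bibitem{BS1} R. \.{I}. Baykur and O. Saeki, \emph{Simplifying indefinite fibrations on $4$-manifolds}, Trans. Amer. Math. Soc. \textbf{376} (2023), 3011--3062.

\bibitem{BS2} R. \.{I}. Baykur and O. Saeki, \emph{Simplified broken Lefschetz fibrations and trisections of $4$-manifolds}, Proc. Natl. Acad. Sci. USA \textbf{115} (2018), 10894--10900.

\bibitem{BZ} M. Boileau and H. Zieschang, \emph{Heegaard genus of closed orientable Seifert $3$-manifolds}, Invent. Math. \textbf{76} (1984), 455--468.

\bibitem{CT} M. Chu and S. Tillmann, \emph{Reflections on trisection genus}, Rev. Roumaine Math. Pures Appl. \textbf{64} (2019), 395--402.

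\bibitem{EF} J. B. Etnyre and T. Fuller, \emph{Realizing $4$-manifolds as achiral Lefschetz fibrations}, Int. Math. Res. Not. (2006), Art. ID 70272.

\bibitem{GK} D. Gay and R. Kirby, \emph{Trisecting $4$-manifolds}, Geom. Topol. \textbf{20} (2016), 3097--3132.

\bibitem{Gluck} H. Gluck, \emph{The embedding of two-spheres in the four-sphere}, Trans. Amer. Math. Soc. \textbf{104} (1962), 308--333.

\bibitem{GS} R. E. Gompf and A. I. Stipsicz, \emph{$4$-manifolds and Kirby calculus}, Grad. Stud. Math. 20, Amer. Math. Soc., 1999.

\bibitem{Haken} W. Haken, \emph{Some results on surfaces in $3$-manifolds}, Studies in Modern Topology, Math. Assoc. Amer., 1968, 39--98.

\bibitem{Hayano} K. Hayano, \emph{On diagrams of simplified trisections and mapping class groups}, Osaka J. Math. \textbf{57} (2020), 17--37.

\bibitem{Islambouli} G. Islambouli, \emph{Nielsen equivalence and trisections}, Geom. Dedicata \textbf{214} (2021), 303--317.

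\bibitem{Johnson} D. Johnson, \emph{Spin structures and quadratic forms on surfaces}, J. London Math. Soc. (2) \textbf{22} (1980), 365--373.

\bibitem{KW} I. Kapovich and R. Weidmann, \emph{Nielsen equivalence in a class of random groups}, J. Topol. \textbf{9} (2016), 502--534.

\bibitem{Lekili} Y. Lekili, \emph{Wrinkled fibrations on near-symplectic manifolds}, Geom. Topol. \textbf{13} (2009), 277--318.

\bibitem{McMillan} D. R. McMillan, Jr., \emph{Homeomorphisms on a solid torus}, Proc. Amer. Math. Soc. \textbf{14} (1963), 386--390.

\bibitem{Meier} J. Meier, \emph{Trisections and spun four-manifolds}, Math. Res. Lett. \textbf{25} (2018), 1497--1524.

\bibitem{MSZ} J. Meier, T. Schirmer and A. Zupan, \emph{Classification of trisections and the generalized property R conjecture}, Proc. Amer. Math. Soc. \textbf{144} (2016), 4983--4997.

\bibitem{MZ} J. Meier and A. Zupan, \emph{Genus-two trisections are standard}, Geom. Topol. \textbf{21} (2017), 1583--1630.

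\bibitem{Montesinos} J. M. Montesinos, \emph{Note on a result of Boileau--Zieschang}, Low-dimensional topology and Kleinian groups, London Math. Soc. Lecture Note Ser. 112, Cambridge Univ. Press, 1986, 241--252.

\end{thebibliography}

\end{document}
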